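\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{A note on zero-sum cycles and the Davenport constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Christoph, Knierim, Martinsson and Steiner shows that $O(pd\log d)$ vertices force a zero-sum directed cycle in a complete digraph whose arcs are labelled by $\Z_p^d$. Letzter and Morrison asked for the optimal bound $O(pd)$, which was known for $p=2$. We solve their problem by showing that $4(p-1)d+1$ vertices suffice for every odd prime $p$. More generally, for every finite abelian $p$-group we show that the number of vertices required is within an absolute constant factor of the Davenport constant.
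\end{abstract}
\maketitle

\section{Introduction}
A \emph{zero-sum cycle} in a digraph whose arcs are labelled by an abelian group is a directed cycle whose labels add up to $0$. For a finite abelian group $\Gamma$, let $n(\Gamma)$ be the least $n$ such that every $\Gamma$-labelling of the complete digraph on $n$ vertices has a zero-sum cycle. This parameter goes back to Alon and Krivelevich~\cite{ak}, who proved that $n(\Z_q)=O(q\log q)$ and used this to find cycles of length divisible by $q$ in graphs with a large complete minor.

M\'esz\'aros and Steiner~\cite{ms} showed that $n(\Gamma)\leq 8|\Gamma|$ for every $\Gamma$. This was improved to $2|\Gamma|-1$ by Berendsohn, Boyadzhiyska and Kozma~\cite{bbk} and by Akrami et al.~\cite{akrami}, in work motivated by fair division. Campbell, Gollin, Hendrey and Steiner~\cite{cghs} obtained the bound $|\Gamma|+1$ for groups of odd order, which is exact when $\Gamma$ is cyclic.

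For groups of large rank, the natural benchmark is much smaller than $|\Gamma|$. The \emph{Davenport constant} $D(\Gamma)$ is the least $D$ such that every sequence of $D$ elements of $\Gamma$ has a non-empty subsequence with sum $0$. We always have
\begin{align}\label{lower}
n(\Gamma)\geq D(\Gamma)+1.
\end{align}
To see this, let $g_1,\dots,g_{D-1}$ be a sequence with no such subsequence and put $g_0:=0$. In the complete digraph on $\{0,\dots,D-1\}$, give the label $g_i$ to all arcs leaving $i$. Every cycle visits some $i\geq 1$, so no cycle is zero-sum.

Olson~\cite{olson} proved that if $q_1,\dots,q_d$ are powers of the same prime, then
\begin{align}\label{dav}
D(\Z_{q_1}\oplus\dots\oplus\Z_{q_d})=1+\sum_{i=1}^d(q_i-1).
\end{align}
In particular, $n(\Z_p^d)\geq (p-1)d+2$ for every prime $p$. Letzter and Morrison~\cite{lm} came within a polylogarithmic factor of this, proving that $n(\Z_p^d)=O(pd\log^2 d)$ and $n(\Z_2^d)=O(d\log d)$. They posed the following problem.

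\begin{problem}[Letzter and Morrison~\cite{lm}]\label{prob}
Show that $n(\Z_p^d)=O(pd)$ for all primes $p$ and all $d\in\mathbb N$.
\end{problem}

The strongest previous result that we are aware of settles the case $p=2$ and leaves a logarithmic gap for odd primes.

\begin{thm}[Christoph, Knierim, Martinsson and Steiner~\cite{ckms}]\label{old}
For $d\geq 2$ we have $n(\Z_2^d)\leq 5d$, and $n(\Z_p^d)=O(pd\log d)$ for every prime $p$.
\end{thm}

It is also shown in~\cite{ckms} that a solution to Problem~\ref{prob} would follow from a strong form of the additive basis conjecture of Jaeger, Linial, Payan and Tarsi~\cite{jlpt}. Our main result solves the problem unconditionally, and it applies to all abelian $p$-groups.

\begin{thm}\label{main}
Let $p$ be a prime, let $\Gamma$ be a non-trivial finite abelian $p$-group and let $D:=D(\Gamma)$.
\begin{itemize}
\item[(i)] If $p$ is odd, then $n(\Gamma)\leq 4D-3$. Moreover, every $\Gamma$-labelling of the complete digraph on $4D-3$ vertices has a zero-sum cycle of length at least $D$ and at most $2D-1$.
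\item[(ii)] If $p=2$, then $n(\Gamma)\leq 6D+1$.
\end{itemize}
\end{thm}

By (\ref{lower}), Theorem~\ref{main} determines $n(\Gamma)$ for every abelian $p$-group up to an absolute constant factor. For instance, for every odd prime power $q$ and every $d\in\mathbb N$ it gives
$$(q-1)d+2\leq n(\Z_q^d)\leq 4(q-1)d+1.$$
For cyclic groups and for $\Z_2^d$, the earlier bounds above have better constants than ours. In Section~\ref{sec:conc} we give a consequence for complete minors and explain why the prime $2$ needs an extra argument.

\smallskip

{\noindent\bf Remark.} Our starting point is the method used by Balogh, Treglown and Z\'arate-Guer\'en~\cite{btz} to find colour-bias perfect matchings in hypergraphs. They set aside disjoint gadgets, each with two perfect matchings of different colour profiles, and then switch these independently of one another and of the remaining edges. Related gadgets appear in~\cite{hlm}, in zero-sum Ramsey theory~\cite{klms}, and in the earlier work on $n(\Gamma)$, e.g.,~\cite{ak,ckms,lm,ms}. The main difference here is that we add up many outcomes of the switching modulo $p$, rather than select a favourable one. This allows us to use far more gadgets than would fit disjointly into the host digraph.

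\smallskip

{\noindent\bf Notation.} We write $[m]:=\{1,\dots,m\}$. The complete digraph $K(V)$ has an arc $uv$ for each ordered pair of distinct $u,v\in V$. Paths and cycles in a digraph are directed and are identified with their arc sets; a cycle may have length $2$. For a set $F$ of arcs, $V(F)$ is the set of vertices that its arcs meet. Given a labelling $w$, the \emph{weight} of $F$ is $w(F):=\sum_{e\in F}w(e)$. The notation $\varphi:X\hookrightarrow V$ means that $\varphi$ is an injection. Permutations are composed from right to left, and a fixed point counts as a cycle of a permutation.

\section{Preliminaries and useful results}\label{sec:pre}
\subsection{Proof overview and key definitions}
In this section and the next, $\Gamma$ is a non-trivial finite abelian $p$-group and $D:=D(\Gamma)\geq 2$. We set
$$t:=2 \ \text{ if $p$ is odd},\qquad t:=3\ \text{ if $p=2$},$$
so that $t$ is coprime to $p$.

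The empty set of arcs has weight $0$, and our aim is to imitate it by cycles. In the group algebra $\F_p[\Gamma]$, the weight of an arc set is a linear function of its \emph{profile}, which lists its subsets of fewer than $D$ arcs. It therefore suffices to find a linear combination of cycles with the same profile as the empty set. This task does not involve the labelling.

We first carry it out on about $D^2$ or more vertices, where there is room for all the gadgets we need. One kind of gadget creates cycles, a second merges them, and a third shortens them. For odd $p$ the outcome is a combination of cycles, each of length less than $2D$. We then move this combination onto $4D-3$ vertices, using a signed analogue of a random injection.

For $p=2$ the same steps may produce two disjoint cycles of total weight $0$. One more switching argument, which does use the labelling, turns these into a single cycle.

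A \emph{combination} in $K(V)$ is a formal $\F_p$-linear combination of sets of arcs of $K(V)$. Note that the empty set $\emptyset$ is one of the basis elements; it is not the zero combination.

\begin{define}
The \textbf{profile} of a set $F$ of arcs is the combination
$$\pi(F):=\sum_{S\subseteq F,\ |S|<D}S.$$
We extend $\pi$ linearly to all combinations, and write $\alpha\sim\beta$ if $\pi(\alpha)=\pi(\beta)$.
\end{define}

\begin{define}
A \textbf{gadget} is a pair $(A,B)$ of sets of arcs. Gadgets $(A_1,B_1),\dots,(A_m,B_m)$ form a \textbf{system} in an arc set $F$ if
\begin{itemize}
\item the sets $A_1,B_1,\dots,A_m,B_m$ are pairwise disjoint;
\item $A_i\subseteq F$ and $B_i\cap F=\emptyset$ for all $i\in[m]$.
\end{itemize}
For $I\subseteq[m]$, we let $F_I$ be obtained from $F$ by replacing $A_i$ with $B_i$ for each $i\in I$.
\end{define}

\begin{define}
A cycle is \textbf{long} if it has at least $D$ arcs. A set of arcs is \textbf{admissible} if it has at most $tD-1$ arcs and is the union of at least one and at most $t-1$ vertex-disjoint long cycles.
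\end{define}

Thus, when $p$ is odd, an admissible set is just a cycle of length between $D$ and $2D-1$.

\subsection{Tools for the proof of Theorem~\ref{main}}
We write $X^g$ for the basis element of $\F_p[\Gamma]$ corresponding to $g\in\Gamma$. The first tool rests on the calculation behind Olson's proof of (\ref{dav}).

\begin{prop}\label{weights}
Let $w$ be a $\Gamma$-labelling of $K(V)$, and suppose that $\sum_F a_FF\sim\sum_F b_FF$. Then
$$\sum_{F:\,w(F)=0}a_F=\sum_{F:\,w(F)=0}b_F\quad\text{in }\F_p.$$
\end{prop}

\begin{proof}
Write $\Gamma=\Z_{q_1}\oplus\dots\oplus\Z_{q_d}$, let $h_i$ generate the $i$th summand, and put $y_i:=X^{h_i}-1$. As $q_i$ is a power of $p$, we have $y_i^{q_i}=0$. By (\ref{dav}), every monomial of degree at least $D$ in $y_1,\dots,y_d$ is therefore zero. Each element $X^g-1$ is a polynomial in $y_1,\dots,y_d$ without constant term, so any product of at least $D$ such elements is zero. Hence
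$$X^{w(F)}=\prod_{e\in F}\bigl(1+(X^{w(e)}-1)\bigr)=\sum_{S\subseteq F,\ |S|<D}\ \prod_{e\in S}(X^{w(e)}-1).$$
The right-hand side is a linear function of $\pi(F)$. So $\sum_Fa_FX^{w(F)}=\sum_Fb_FX^{w(F)}$, and we compare the coefficients of $X^0$.
\end{proof}

Next we record two identities satisfied by any system of gadgets. The binomial congruences behind the second are familiar from proofs of the Erd\H{o}s--Ginzburg--Ziv theorem.

\begin{lem}\label{switch}
Consider a system of $m$ gadgets in an arc set $F$.
\begin{itemize}
\item[(i)] If $m\geq D$, then $\sum_{I\subseteq[m]}(-1)^{|I|}F_I\sim 0$.
\item[(ii)] If $m=2Q-1$, where $Q\geq D$ is a power of $p$, then $F\sim\sum_{I\subseteq [m],\,|I|=Q}F_I$.
\end{itemize}
\end{lem}

\begin{proof}
Fix an arc set $S$ with $|S|<D$. Let $f(I)$ be the coefficient of $S$ in $\pi(F_I)$; so $f(I)=1$ if $S\subseteq F_I$, and $f(I)=0$ otherwise. Let $J$ be the set of those $i$ for which $S$ meets $A_i\cup B_i$. Then $|J|<D$ and $f(I)$ depends only on $I\cap J$. By M\"obius inversion, there are $f_L\in\F_p$ for $L\subseteq J$ such that
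$$f(I)=\sum_{L\subseteq I\cap J}f_L\quad\text{for all }I\subseteq[m].$$

For (i), choose $i\in[m]\setminus J$. For each $I$ not containing $i$, the terms of $\sum_I(-1)^{|I|}f(I)$ indexed by $I$ and $I\cup\{i\}$ cancel.

For (ii), let $L\subseteq J$ have size $s$, so that $s<Q$. The number of $Q$-sets $I$ containing $L$ is $\binom{2Q-1-s}{Q-1}$. Modulo $p$, this is the coefficient of $x^{Q-1}$ in $(1+x^Q)(1+x)^{Q-1-s}$, which is $1$ if $s=0$ and $0$ otherwise. Thus $\sum_{|I|=Q}f(I)=f_\emptyset=f(\emptyset)$, as required.
\end{proof}

We can now imitate the empty set, provided that there is no restriction on the number of vertices.

\begin{lem}\label{big}
There is a finite set $\Omega$ and a combination $\alpha$ of admissible sets in $K(\Omega)$ with $\alpha\sim\emptyset$.
\end{lem}

\begin{proof}
Let $Q\geq D$ be a power of $p$, put $m:=2Q-1$, and let $|\Omega|=Dm$. We start from $\emptyset$ and repeatedly replace a term by a combination with the same profile. Since $\pi$ is linear, the overall profile never changes.

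\smallskip
\noindent\emph{Step 1: creating cycles.} Take $D$ vertex-disjoint cycles of length $m$ in $K(\Omega)$. The gadgets $(\emptyset,C)$, with $C$ ranging over these cycles, form a system in $\emptyset$. By Lemma~\ref{switch}(i), we can replace $\emptyset$ by a combination of non-empty unions of vertex-disjoint cycles of length $m$.

\smallskip
\noindent\emph{Step 2: merging cycles.} Let $F$ be a union of at least $t$ vertex-disjoint cycles, each of length at least $m$. Pick $t$ of them, and call them $C_j$ for $j\in\Z_t$. On $C_j$ choose $m$ distinct arcs $u_{j,1}v_{j,1},\dots,u_{j,m}v_{j,m}$, numbered in their cyclic order. For $i\in[m]$ set
$$A_i:=\{u_{j,i}v_{j,i}:j\in\Z_t\}\quad\text{and}\quad B_i:=\{u_{j,i}v_{j+1,i}:j\in\Z_t\}.$$
The arcs in the sets $B_i$ join different cycles of $F$ and have distinct tails. So these gadgets form a system in $F$.

\begin{claim}\label{merge}
If $|I|=Q$, then $F_I$ has a single cycle with vertex set $\bigcup_jV(C_j)$.
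\end{claim}

Indeed, let $P_{j,i}$ be the segment of $C_j$ from $v_{j,i}$ to $u_{j,i+1}$, where the second index is taken modulo $m$; it may be a single vertex. In $F_I$, the segment $P_{j,i-1}$ is followed by $P_{j+1,i}$ if $i\in I$, and by $P_{j,i}$ otherwise. Hence every segment lies on a cycle through some $P_{j,m}$, and $m$ steps from $P_{j,m}$ lead to $P_{j+Q,m}$. As $Q$ is coprime to $t$, all the segments $P_{j,m}$ lie on the same cycle. This proves the claim.

By Claim~\ref{merge} and Lemma~\ref{switch}(ii), we can replace $F$ by a combination of unions of vertex-disjoint cycles, each union having $t-1$ fewer cycles than $F$. All these cycles still have length at least $m\geq D$. After finitely many replacements, every term is a union of at least one and at most $t-1$ vertex-disjoint long cycles.

\smallskip
\noindent\emph{Step 3: shortening cycles.} Let $F$ be a union of $s$ vertex-disjoint long cycles, where $1\leq s\leq t-1$, and suppose that $|F|\geq tD$. On a cycle of length $\ell$ we can choose $\min\{D,\ell-D\}\leq \ell/2$ vertices, no two of them consecutive. Doing this on every cycle of $F$ gives at least $D$ vertices, since either some cycle contributes $D$, or the total is $|F|-sD\geq D$. Keep exactly $D$ of them.

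For each chosen vertex $v$, with predecessor $a$ and successor $b$ in $F$, take the gadget $(\{av,vb\},\{ab\})$. Here $a\neq b$, because the cycle through $v$ has length at least $D+1\geq3$. These gadgets form a system in $F$. For $I\neq\emptyset$, the set $F_I$ is again a union of $s$ vertex-disjoint long cycles, and $|F_I|<|F|$. By Lemma~\ref{switch}(i), we can replace $F$ by a combination of such sets. After finitely many replacements, every term is admissible.
\end{proof}

To reduce the number of vertices we use a standard result from topological combinatorics. The \emph{chessboard complex} $\Delta(Y,V)$ is the simplicial complex on $Y\times V$ whose faces are the graphs of the injections from subsets of $Y$ into $V$.

\begin{thm}[Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c~\cite{blvz}]\label{chess}
If $|Y|=a\geq1$ and $|V|\geq 2a-1$, then $\Delta(Y,V)$ is $(a-2)$-connected. In particular, its reduced homology in dimension $a-2$ vanishes over $\F_p$.
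\end{thm}

The coefficients in the next lemma behave like the probabilities with which a random injection $\Omega\hookrightarrow V$ extends a given partial map, even though $\Omega$ may be much larger than $V$. The statement is not new: such families are the \emph{designs} used to prove degree lower bounds for the pigeonhole principle; see~\cite{bceip,raz}. We include a short derivation.

\begin{lem}\label{design}
Let $m\in\mathbb N$, and let $\Omega$ and $V$ be finite sets with $|V|\geq 2m-1$. One can assign $c(\varphi)\in\F_p$ to every $\varphi:Y\hookrightarrow V$ with $Y\subseteq\Omega$ and $|Y|\leq m$, so that the empty map receives $1$ and
\begin{align}\label{marg}
\sum_{\varphi:Y\hookrightarrow V,\ \varphi|_Z=\psi}c(\varphi)=c(\psi)\quad\text{whenever $Z\subseteq Y$ and $\psi:Z\hookrightarrow V$.}
\end{align}
\end{lem}

\begin{proof}
Fix a linear order on $\Omega$. We define $c$ by induction on the size of the domain. Let $Y=\{y_1<\dots<y_a\}$ with $1\leq a\leq m$, and suppose that $c$ has been defined, and satisfies (\ref{marg}), on all smaller domains.

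We work in the augmented chain complex of $\Delta(Y,V)$ over $\F_p$, ordering the vertices of each face by their first coordinates. For $Z\subsetneq Y$ let $c_Z:=\sum_{\psi:Z\hookrightarrow V}c(\psi)\psi$. If $Z=\{z_1<\dots<z_b\}$, then (\ref{marg}) gives $\partial c_Z=\sum_{i=1}^b(-1)^{i-1}c_{Z\setminus\{z_i\}}$. It follows that the $(a-2)$-dimensional chain
$$\zeta:=\sum_{i=1}^a(-1)^{i-1}c_{Y\setminus\{y_i\}}$$
satisfies $\partial\zeta=0$, since each $c_{Y\setminus\{y_i,y_j\}}$ arises twice with opposite signs.

By Theorem~\ref{chess}, $\zeta$ is the boundary of an $(a-1)$-dimensional chain. We define $c(\varphi)$, for $\varphi:Y\hookrightarrow V$, to be the coefficient of $\varphi$ in that chain. Comparing coefficients in its boundary gives (\ref{marg}) for $|Z|=a-1$. For smaller $Z$, combine this with (\ref{marg}) for a set $Y\setminus\{y_i\}$ that contains $Z$.
\end{proof}

The following compression step is similar in spirit to the saturation theorem of Church and Ellenberg~\cite{ce} for FI-modules.

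\begin{lem}\label{small}
If $|V|\geq 2tD-3$, then there is a combination $\beta$ of admissible sets in $K(V)$ with $\beta\sim\emptyset$.
\end{lem}

\begin{proof}
Let $\Omega$ and $\alpha$ be given by Lemma~\ref{big}, and let $c$ be given by Lemma~\ref{design} with $m:=tD-1$. For an arc set $S$ in $K(\Omega)$ with $|V(S)|\leq m$, define
$$\rho(S):=\sum_{\varphi:V(S)\hookrightarrow V}c(\varphi)\,\varphi(S),$$
where $\varphi(S):=\{\varphi(u)\varphi(v):uv\in S\}$. Extend $\rho$ linearly, and note that $\rho(\emptyset)=\emptyset$.

An admissible set $F$ has at most $m$ vertices, and each $\varphi(F)$ is admissible too. So $\beta:=\rho(\alpha)$ is a well-defined combination of admissible sets in $K(V)$. Moreover, for admissible $F$, (\ref{marg}) gives
$$\pi(\rho(F))=\sum_{\substack{S\subseteq F\\ |S|<D}}\ \sum_{\varphi:V(F)\hookrightarrow V}c(\varphi)\,\varphi(S)=\sum_{\substack{S\subseteq F\\ |S|<D}}\ \sum_{\psi:V(S)\hookrightarrow V}c(\psi)\,\psi(S)=\rho(\pi(F)).$$
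As $\pi(\alpha)=\pi(\emptyset)=\emptyset$, we conclude that $\pi(\beta)=\rho(\pi(\alpha))=\rho(\emptyset)=\pi(\emptyset)$.
\end{proof}

\subsection{Joining two cycles}
The two lemmas in this subsection are needed only when $p=2$. The first provides a gadget that joins two cycles without changing their total weight. We use the fact that every even permutation of $[m]$ is a product of two $m$-cycles~\cite{bertram}.

\begin{lem}\label{paths}
Let $w$ be a $\Gamma$-labelling of $K(V)$, and let $U\subseteq V$ have size $2D+4$. Then $K(U)$ contains vertex-disjoint paths $P$ and $P'$ with the following property. If $C\supseteq P$ and $C'\supseteq P'$ are vertex-disjoint cycles in $K(V)$, then $K(V)$ has a cycle of weight $w(C)+w(C')$.
\end{lem}

\begin{proof}
Put $m:=D+2\geq4$. Since $q\leq 2^{q-1}$ for all $q\in\mathbb N$, (\ref{dav}) implies that $|\Gamma|\leq 2^{m-3}$. Write $U=\{x_1,\dots,x_m,y_1,\dots,y_m\}$, and for a permutation $\sigma$ of $[m]$ let $M_\sigma:=\{x_iy_{\sigma(i)}:i\in[m]\}$.

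\begin{claim}\label{trade}
There are permutations $\sigma$ and $\tau$ of opposite signs with $w(M_\sigma)=w(M_\tau)$.
\end{claim}

Suppose not. For $g\in\Gamma$, let $s_g\in\Z$ be the sum of the signs of all $\sigma$ with $w(M_\sigma)=g$. No cancellation occurs in these sums, so $\sum_g|s_g|=m!$. For each complex character $\chi$ of $\Gamma$, the number $\sum_gs_g\chi(g)$ is the determinant of the matrix with entries $\chi(w(x_iy_j))$. By Hadamard's inequality, its absolute value is at most $m^{m/2}$. Parseval's identity now gives $\sum_gs_g^2\leq m^m$, and the Cauchy--Schwarz inequality yields
$$h(m):=\frac{(m!)^2}{m^m}\leq|\Gamma|\leq 2^{m-3}.$$
However, $h(4)=9/4>2$, and $h(k+1)/h(k)=(k+1)(1+1/k)^{-k}>2$ for all $k\geq4$. This contradiction proves the claim.

Let $\sigma$ and $\tau$ be as in Claim~\ref{trade}, and let $\theta$ be any transposition. The permutation $\theta\sigma^{-1}\tau$ is even, so it equals $\gamma_1\gamma_2$ for some $m$-cycles $\gamma_1,\gamma_2$. Set $\lambda:=\gamma_1^{-1}\theta\sigma^{-1}$. Then $\lambda\tau=\gamma_2$ has one cycle, while $\lambda\sigma=\gamma_1^{-1}\theta$ has exactly two.

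Consequently, $M_\sigma\cup\{y_jx_{\lambda(j)}:j\in[m]\}$ is the union of two vertex-disjoint cycles. Delete one arc of the form $y_jx_{\lambda(j)}$ from each of them, and let $P$ and $P'$ be the resulting paths.

Let $C$ and $C'$ be as in the statement. Then $(C\cup C')\setminus M_\sigma$ consists of $m$ vertex-disjoint paths, one from $y_j$ to $x_{\lambda(j)}$ for each $j\in[m]$. As $\lambda\tau$ is an $m$-cycle, adding $M_\tau$ to these paths produces a single cycle. Its weight is $w(C)+w(C')$, because $w(M_\tau)=w(M_\sigma)$.
\end{proof}

It remains to route a zero-sum pair of cycles through $P$ and $P'$.

\begin{lem}\label{join}
Let $p=2$ and $|V|\geq 6D+1$, and let $w$ be a $\Gamma$-labelling of $K(V)$. If $K(V)$ has two vertex-disjoint long cycles whose weights sum to $0$, then it has a zero-sum cycle.
\end{lem}

\begin{proof}
A \emph{marked pair of order $j$} consists of
\begin{itemize}
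\item two vertex-disjoint long cycles $C$ and $C'$;
\item distinct arcs $a_1b_1,\dots,a_jb_j$ of $F:=C\cup C'$, which we call \emph{marked};
\item distinct vertices $u_1,\dots,u_j\in V\setminus V(F)$.
\end{itemize}
The gadgets $(\{a_ib_i\},\{a_iu_i,u_ib_i\})$ form a system in $F$, and each $F_I$ is a union of two vertex-disjoint cycles. Call the marked pair \emph{odd} if the number of $I\subseteq[j]$ with $w(F_I)=0$ is odd. A vertex outside $V(F)\cup\{u_1,\dots,u_j\}$ is \emph{unused}.

By assumption, there is an odd marked pair of order $0$. By Lemma~\ref{switch}(i) and Proposition~\ref{weights}, there is none of order $D$ or more. Let $j\leq D-1$ be the largest order of an odd marked pair.

\begin{claim}\label{subdivide}
Given a marked pair of order $j$, replace an unmarked arc $ab$ by two unmarked arcs $au$ and $ub$, where $u$ is unused. Then the new marked pair is odd if and only if the old one is.
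\end{claim}

To see this, extend the old marked pair to one of order $j+1$ by marking $ab$ and setting $u_{j+1}:=u$. Its number of sets $I$ with $w(F_I)=0$ is the sum of the corresponding numbers for the old and new pairs. This sum is even by the maximality of $j$, which proves the claim.

Choose an odd marked pair of order $j$ with $|F|$ minimal. Suppose that $|C|>D$ and that $C$ has two consecutive unmarked arcs $au$ and $ub$. Replacing them by $ab$ leaves a marked pair of order $j$, which is odd by Claim~\ref{subdivide}. This contradicts minimality. So either $|C|=D$, or at least half of the arcs of $C$ are marked; the same holds for $C'$. Therefore
$$|F|\leq\max\{2D,\ D+2j\}\leq 3D-2.$$
At least $|V|-(3D-2)-(D-1)\geq 2D+4$ vertices are unused. Apply Lemma~\ref{paths} to $2D+4$ of them to obtain paths $P$ and $P'$.

Since $j<D$ and both cycles are long, each of $C$ and $C'$ has an unmarked arc. Insert the vertices of $P$, one at a time and in order, into an unmarked arc of $C$. Insert $P'$ into $C'$ in the same way. By Claim~\ref{subdivide}, the resulting marked pair is odd, so one of its sets $F_I$ has weight $0$. This set is the union of two vertex-disjoint cycles containing $P$ and $P'$ respectively. Lemma~\ref{paths} now supplies a zero-sum cycle.
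\end{proof}

\section{Proof of Theorem~\ref{main}}
Let $|V|=4D-3$ if $p$ is odd, and $|V|=6D+1$ if $p=2$. Let $w$ be any $\Gamma$-labelling of $K(V)$. In both cases $|V|\geq 2tD-3$, so Lemma~\ref{small} gives a combination $\sum_Fb_FF\sim\emptyset$ in which every $F$ is admissible. As $w(\emptyset)=0$, Proposition~\ref{weights} shows that
$$\sum_{F:\,w(F)=0}b_F=1.$$
In particular, $K(V)$ contains an admissible set $F$ with $w(F)=0$.

If $p$ is odd, then $F$ is a cycle of length between $D$ and $2D-1$, which proves (i). If $p=2$, then $F$ is either a cycle or the union of two vertex-disjoint long cycles. In the first case we are done, and in the second case Lemma~\ref{join} provides a zero-sum cycle. This proves (ii).\qed

\section{Concluding Remarks}\label{sec:conc}
We have shown that $n(\Gamma)=\Theta(D(\Gamma))$ for finite abelian $p$-groups, with constants independent of $p$. The reduction of Alon and Krivelevich~\cite{ak} transfers this to undirected graphs.

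\begin{prop}
Let $p$ be an odd prime, let $\Gamma$ be a non-trivial finite abelian $p$-group and let $D:=D(\Gamma)$. If a graph $G$ has a $K_{8D-6}$-minor, then every $\Gamma$-labelling of $E(G)$ has a cycle of weight $0$. This is false with $K_D$ in place of $K_{8D-6}$.
\end{prop}

\begin{proof}
Name the branch sets of the minor $X_i$ and $Y_i$ for $i\in[4D-3]$. For each $i$, fix an edge $x_iy_i$ with $x_i\in X_i$ and $y_i\in Y_i$. For $i\neq j$, fix a path $P_{ij}$ from $y_i$ to $x_j$ inside $Y_i\cup X_j$, and label the arc $ij$ by the total weight of $x_iy_i$ and $P_{ij}$. Each directed cycle on $[4D-3]$ corresponds to a cycle of $G$ with the same weight, so Theorem~\ref{main}(i) applies.

For the last assertion, take $g_0,\dots,g_{D-1}$ as in the proof of (\ref{lower}) and label the edge $ij$ of $K_D$ by $(g_i+g_j)/2$. The weight of a cycle is then the sum of the $g_i$ over its vertices, which is non-zero.
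\end{proof}

For odd $p$, the combination of cycles in our proof is chosen before the labelling is known. The next example shows that this is impossible for $p=2$, however many vertices are available.

\begin{example}
If $p=2$ and $D\geq3$, then no combination of cycles has the same profile as $\emptyset$.
\end{example}

\begin{proof}
Order the vertices. For an arc set $F$, let $\mathrm{inv}(F)$ count the pairs of arcs $ab,a'b'\in F$ with $a<a'$ and $b>b'$. Then $f(F):=1+|F|+\mathrm{inv}(F)$, taken modulo $2$, is a linear function of $\pi(F)$, and $f(\emptyset)=1$. A cycle $C$ of length $\ell$ defines a permutation of $V(C)$ of sign $(-1)^{\ell-1}$, so $\mathrm{inv}(C)\equiv\ell-1\pmod 2$. Thus $f$ vanishes on every cycle.
\end{proof}

We do not know the best constants in Theorem~\ref{main}. Furthermore, Proposition~\ref{weights} is specific to $p$-groups, and our argument says nothing about groups such as $\Z_6^d$.

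\begin{question}
Is there an absolute constant $C$ such that $n(\Gamma)\leq C\cdot D(\Gamma)$ for every finite abelian group $\Gamma$?
\end{question}

\end{document}
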